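\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Kotake--Narasimhan Theorem]{A short proof of the
Kotake--Narasimhan Theorem in general ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65; Secondary 26E10, 35J48, 46E10}
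\keywords{Kotake--Narasimhan Theorem; elliptic iterates; weight matrices;
ultradifferentiable vectors}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of F\"urd\"os's theorem of iterates for
elliptic systems whose coefficients lie in a Roumieu or Beurling class defined by
a weight matrix. The tools are the Leibniz rule, integration by parts and Fourier
inversion. No elliptic a priori estimate, nested neighborhoods or auxiliary weight
sequences are needed, and the Roumieu and Beurling cases follow from the same
inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}
This note is concerned with the elliptic case of the problem of iterates:
\begin{quote}
If the powers of an elliptic operator, applied to $u$, grow no faster than an
ultradifferentiable class permits, do all derivatives of $u$ obey the same bounds?
\end{quote}
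For the analytic class the answer is yes, by the theorem of Kotake and Narasimhan
\cite{KN} and Komatsu \cite{Ko62}. Nelson \cite{Ne} treated systems of vector
fields, and Taylor \cite{Ta} found a short argument for strongly elliptic analytic
operators. Non-analytic coefficients were admitted by Lions and Magenes \cite{LM}
for Denjoy--Carleman classes, by Bolley and Camus \cite{BC} for systems in Gevrey
classes, and by Boiti and Jornet \cite{BJ} for Braun--Meise--Taylor classes.
F\"urd\"os \cite{F} proved the theorem for systems in the Roumieu and Beurling
classes given by weight matrices \cite{RS}, with no assumption of moderate growth.
These proofs for non-analytic coefficients iterate an elliptic $L^2$-estimate over
shrinking domains, in the manner of Morrey and Nirenberg \cite{MN}.

A second line of work goes back to H\"ormander's proof of microlocal elliptic
regularity \cite[Theorem 8.6.1]{H}, in which a localized Fourier transform of $u$
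is estimated by means of an approximate solution of the transposed equation. It was
carried over to iterates by Bolley, Camus and Mattera \cite{BCM} and, for weight
matrices, by F\"urd\"os and Schindl \cite{FS}. In both papers the coefficients are
analytic. Ultradifferentiable coefficients are allowed in \cite[Section 7]{FNRS},
which deals with the equation $Pu=f$ and assumes moderate growth.

We show that an elementary form of the second method proves the full theorem of
\cite{F}.

\subsection{Statement of main results}
Throughout, $\Omega\subseteq\R^n$ is open, $\E(\Omega)$ and $\D(\Omega)$ are the
smooth functions and the test functions on $\Omega$, $D=-i\partial$, and
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. We consider a system
$\sP=\{P_1,\dots,P_\ell\}$ of operators with smooth coefficients, orders
$d_j\geq1$ and principal symbols $p_j$:
\[
P_j=\sum_{|\beta|\leq d_j}a_{j\beta}D^\beta,\qquad
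p_j(x,\xi)=\sum_{|\beta|=d_j}a_{j\beta}(x)\xi^\beta .
\]
The system is \emph{elliptic} if $\max_j|p_j(x,\xi)|>0$ for all $x\in\Omega$ and
$\xi\in\R^n\setminus\{0\}$. For a word $\tau\in\{1,\dots,\ell\}^k$, $k\in\N_0$, put
$P^\tau=P_{\tau_1}\cdots P_{\tau_k}$ and $d_\tau=d_{\tau_1}+\dots+d_{\tau_k}$.

A \emph{weight sequence} is a positive, logarithmically convex sequence
$\bM=(M_k)_{k\geq0}$ with $M_0=1\leq M_1$. We write $m_k=M_k/k!$. Following
\cite{F}, we call $\bM$ \emph{weakly regular} if
\begin{equation}\label{root}
m_k^{1/k}\text{ is nondecreasing and tends to }\infty
\end{equation}
and $M_{k+1}\leq q^{k+1}M_k$ for some $q>0$ and all $k$.

Let $U\Subset\Omega$ be open and $h>0$. We call $u\in\E(\Omega)$ a \emph{function
of type $(\bM,h)$ on $U$}, respectively a \emph{vector of type $(\bM,h)$ on $U$}, if
\[
\sup_U|D^\alpha u|=O\bigl(h^{|\alpha|}M_{|\alpha|}\bigr),
\qquad\text{respectively}\qquad
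\|P^\tau u\|_{L^2(U)}=O\bigl(h^{d_\tau}M_{d_\tau}\bigr).
\]
The implied constants may depend on everything except $\alpha$ and $\tau$. Only
finitely many $\alpha$ and $\tau$ have a given order, so it suffices to check these
bounds for large $|\alpha|$ and $d_\tau$. For Denjoy--Carleman classes the result
reads as follows.

\begin{Thm}[{\cite[Theorem 1.3]{F}}]\label{ThmDC}
Let $\bM$ be weakly regular and $\sP$ elliptic. Suppose that on each
$U\Subset\Omega$ the coefficients of $\sP$ are functions of type $(\bM,h)$ for some
$h>0$. Then the following are equivalent for $u\in\E(\Omega)$:
\begin{enumerate}
\item on each $U\Subset\Omega$, $u$ is a function of type $(\bM,h)$ for some $h>0$;
\item on each $U\Subset\Omega$, $u$ is a vector of type $(\bM,h)$ for some $h>0$.
\end{enumerate}
The same holds with ``for some $h>0$'' replaced by ``for all $h>0$'' in all three
places.
\end{Thm}

This is the special case $\fM=\{\bM\}$ of the main theorem of \cite{F}, which we
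state as Theorem \ref{Main} and prove in full.

\begin{Rem}
The idea is to fix the number $N$ of derivatives first, and to give every derivative
the same cost $\lambda$, comparable to $hM_N^{1/N}$. In the resulting norms,
multiplication by a coefficient and division by a principal symbol are bounded
uniformly in $N$. Both facts come from one application of the Leibniz rule. After
that, a single integration by parts gives a recursion with a bounded number of
terms.

The proof in \cite{F} needs the coercive $L^2$-estimate for elliptic systems and two
localized forms of it, all quoted from the literature. It continues with a reduction
to operators of equal order and an induction over shrinking balls. In the Beurling
case it also constructs an intermediate sequence, after Komatsu \cite{Ko79}. None of
these steps occurs here. In contrast with the microlocal proofs, we construct no
parametrix and need no separate estimates for the derivatives of $1/p_j$.
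\end{Rem}

\begin{Rem}
Several ingredients are borrowed. Dividing by the principal symbol, sorting the
transposed operator by homogeneity in $\xi$, and localizing with Ehrenpreis's cutoff
functions are taken from H\"ormander \cite[Sections 8.4 and 8.6]{H}. The use of this
method for iterates is due to \cite{BCM}. The scale $Nm_N^{1/N}$, and the observation
that it absorbs the binomial coefficients in the Leibniz rule, appear in
\cite[Section 3]{F}. Our norms are the usual semiclassical $C^k$ norms. What we add
is their use in Lemma \ref{Leibniz} and in the induction of Proposition \ref{Fund},
with constants that do not depend on the weights.
\end{Rem}

Section \ref{SecStructures} contains the one fact about weights that we need and the
statement of the main theorem. The estimates of Section \ref{SecEstimate} involve no
weights. The two are combined in Section \ref{SecProof}, and Section \ref{SecRemarks}
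records what else the argument gives.

\section{Ultradifferentiable structures}\label{SecStructures}

\subsection{Weight sequences}
Up to a fixed order $N$, ultradifferentiable bounds can be replaced by bounds of
analytic type.

\begin{Lem}\label{Scale}
Let $\bM$ satisfy \eqref{root}, let $h>0$ and $0<\eps\leq1$, and put
$\lambda_N=2h\eps^{-1}Nm_N^{1/N}$. Then $\lambda_N^N\leq(2eh/\eps)^NM_N$. If
$0\leq X_k=O(h^kM_k)$, then for all sufficiently large $N$ we have
$\lambda_N\geq N$ and
\[
X_k\leq k!\,(\eps\lambda_N/N)^k\leq\lambda_N^k,\qquad 1\leq k\leq N.
\]
\end{Lem}

\begin{proof}
The first claim follows from $N^N\leq e^NN!$, and $\lambda_N/N\to\infty$ by
\eqref{root}. The middle term of the display is at most $\lambda_N^k$ because
$k!\leq N^k$. It equals $k!\,(2h)^km_N^{k/N}$, so by \eqref{root} it is at least
$(2h)^kM_k$. This exceeds $X_k$ for $k\geq k_0$, where $k_0$ does not depend on $N$.
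For each of the finitely many $k$ with $1\leq k<k_0$, the middle term tends to
infinity with $N$.
\end{proof}

\subsection{Weight matrices}
\begin{Def}
A \emph{weight matrix} $\fM$ is a family of weight sequences that is totally ordered
by termwise comparison. Suppose that all its members satisfy \eqref{root}. Then $\fM$
is \emph{weakly $R$-regular} if \eqref{Rreg} holds with $r=1$, and \emph{weakly
$B$-regular} if \eqref{Breg} holds with $r=1$:
\begin{align}
\forall\,\bM\in\fM\ \ \exists\,\bM'\in\fM\ \ \exists\,q>0\ \ \forall\,k\in\N_0:
\quad M_{k+r}&\leq q^{k+1}M'_k,\label{Rreg}\\
\forall\,\bM'\in\fM\ \ \exists\,\bM\in\fM\ \ \exists\,q>0\ \ \forall\,k\in\N_0:
\quad M_{k+r}&\leq q^{k+1}M'_k.\label{Breg}
\end{align}
\end{Def}
By iteration, either condition for $r=1$ implies the same condition for every
$r\in\N$.

\subsection{Ultradifferentiable functions and vectors}
\begin{Def}
The \emph{Roumieu class} $\E^{\{\fM\}}(\Omega)$ consists of those $u\in\E(\Omega)$
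which, on each $U\Subset\Omega$, are functions of type $(\bM,h)$ for some
$\bM\in\fM$ and some $h>0$. The \emph{Beurling class} $\E^{(\fM)}(\Omega)$ is
obtained by requiring this for all $\bM\in\fM$ and all $h>0$. Replacing
``functions'' by ``vectors'' defines $\E^{\{\fM\}}(\Omega;\sP)$ and
$\E^{(\fM)}(\Omega;\sP)$.
\end{Def}

Finitely many pairs $(\bM,h)$ are always dominated by a single one. By compactness,
membership in any of these four spaces can therefore be checked on one neighborhood
$U$ of each point of $\Omega$.

\begin{Thm}[{\cite[Theorem 2.14]{F}}]\label{Main}
Let $\fM$ be a weight matrix and $\sP$ an elliptic system in $\Omega$.
\begin{enumerate}
\item If $\fM$ is weakly $R$-regular and $\sP$ has coefficients in
$\E^{\{\fM\}}(\Omega)$, then $\E^{\{\fM\}}(\Omega;\sP)=\E^{\{\fM\}}(\Omega)$.
\item If $\fM$ is weakly $B$-regular and $\sP$ has coefficients in
$\E^{(\fM)}(\Omega)$, then $\E^{(\fM)}(\Omega;\sP)=\E^{(\fM)}(\Omega)$.
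\end{enumerate}
\end{Thm}

\section{The fundamental estimate}\label{SecEstimate}

Let $\sP$ be elliptic with smooth coefficients, and fix $x_0\in\Omega$. Choose
$c\in(0,1]$ with $\max_j|p_j(x_0,\xi)|\geq2c$ for $|\xi|=1$. Then choose an open ball
$B=B(x_0,R)\Subset\Omega$ so small that $|p_j(x,\xi)-p_j(x_0,\xi)|\leq c$ for all
$j$, $x\in B$ and $|\xi|=1$. By homogeneity,
\begin{equation}\label{ell}
\text{for each $\xi\in\R^n$ there is a $j$ such that }
|p_j(x,\xi)|\geq c|\xi|^{d_j}\text{ for all }x\in B.
\end{equation}
We put
\[
B'=B(x_0,R/2),\qquad d=\max_jd_j,\qquad r=d+n+1,\qquad \eps=\frac{c}{4n^d}.
\]
The constants $A,C,C_0,C_1,\ldots\geq1$ below depend only on $\sP$, $B$ and $c$.

\begin{Def}
A pair $(N,\lambda)$ with $N\in\N$ and $\lambda\geq N$ is \emph{admissible} if every
coefficient $a$ of $\sP$ satisfies
\[
\sup_B|D^\gamma a|\leq|\gamma|!\,(\eps\lambda/N)^{|\gamma|},
\qquad 1\leq|\gamma|\leq N.
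\]
\end{Def}

For the rest of this section we fix an admissible pair. We measure the derivatives
and the iterates of $f\in\E(\Omega)$ by
\[
\|f\|_k=\max_{|\alpha|\leq k}\lambda^{-|\alpha|}\sup_B|D^\alpha f|,\qquad
S(f)=\max_{1\leq j\leq\ell}\ \max_{0\leq\nu\leq N/d_j}
\lambda^{-\nu d_j}\|P_j^\nu f\|_{L^1(B)}.
\]
Clearly $\|f\|_k$ is nondecreasing in $k$. Since $\lambda\geq1$, we also have
\begin{equation}\label{deriv}
\|D^\beta f\|_{k-s}\leq\lambda^s\|f\|_k,\qquad|\beta|\leq s\leq k.
\end{equation}

\begin{Lem}\label{Leibniz}
Let $f\in\E(\Omega)$ and $0\leq k\leq N$. For every coefficient $a$ of $\sP$, and for
$\xi$ and $j$ as in \eqref{ell},
\begin{align}
\|af\|_k&\leq C_0\|f\|_k,\label{mult}\\
c|\xi|^{d_j}\|f\|_k&\leq2\|p_j(\cdot,\xi)f\|_k.\label{div}
\end{align}
\end{Lem}

\begin{proof}
Let $|\alpha|\leq k$. Counted with multiplicity, the Leibniz expansion of
$D^\alpha(af)$ has $\binom{|\alpha|}{s}\leq N^s/s!$ terms in which exactly $s$
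derivatives fall on $a$. Hence, on $B$,
\begin{equation}\label{comm}
\lambda^{-|\alpha|}\bigl|D^\alpha(af)-aD^\alpha f\bigr|
\leq\sum_{s=1}^{|\alpha|}\frac{N^s}{s!}\;s!\Bigl(\frac{\eps\lambda}{N}\Bigr)^s
\lambda^{-s}\|f\|_k
=\sum_{s=1}^{|\alpha|}\eps^s\|f\|_k\leq2\eps\|f\|_k .
\end{equation}
This gives \eqref{mult} with $C_0=1+\max_{j,\beta}\sup_B|a_{j\beta}|$. The function
$p=p_j(\cdot,\xi)$ is a sum of at most $n^d$ terms $\xi^\beta a_{j\beta}$ with
$|\xi^\beta|\leq|\xi|^{d_j}$. So \eqref{ell} and \eqref{comm} give, on $B$,
\[
c|\xi|^{d_j}\lambda^{-|\alpha|}|D^\alpha f|
\leq\lambda^{-|\alpha|}|pD^\alpha f|
\leq\|pf\|_k+2\eps n^d|\xi|^{d_j}\|f\|_k .
\]
Take the supremum over $B$ and over $|\alpha|\leq k$. Since $2\eps n^d=c/2$, we
obtain \eqref{div}.
\end{proof}

\begin{Prop}\label{Fund}
There is a constant $A$ such that for all $u\in\E(\Omega)$, $\varphi\in\D(B)$ and
$|\xi|\geq\lambda$,
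\[
|\widehat{\varphi u}(\xi)|\leq A^N\bigl(\lambda/|\xi|\bigr)^{N-d}\,\|\varphi\|_N\,S(u).
\]
\end{Prop}

\begin{proof}
Fix $u$ and $\xi$, choose $j$ by \eqref{ell}, and put
\[
\theta=\lambda/|\xi|\leq1,\qquad
I_\nu(\varphi)=\int e^{-ix\cdot\xi}\,\varphi\,P_j^\nu u\,dx .
\]
We prove by induction on $k\in\N_0$ that
\begin{equation}\label{claim}
|I_\nu(\varphi)|\leq A^k\theta^{k-d}\lambda^{\nu d_j}\|\varphi\|_k\,S(u)
\qquad\text{for all $\varphi\in\D(B)$ and $\nu\in\N_0$ with }k+\nu d_j\leq N.
\end{equation}
The proposition is the case $k=N$, $\nu=0$. For $k\leq d$ we have
$A^k\theta^{k-d}\geq1$, so \eqref{claim} follows from
$|I_\nu(\varphi)|\leq\|\varphi\|_0\|P_j^\nu u\|_{L^1(B)}$.

Now let $d<k\leq N$, and set $\psi=\varphi/p_j(\cdot,\xi)\in\D(B)$. Integration by
parts gives
\[
I_{\nu+1}(\psi)=I_\nu\Bigl(\sum_{|\beta|\leq d_j}(\xi-D)^\beta(a_{j\beta}\psi)\Bigr).
\]
Expand $(\xi-D)^\beta$ in monomials $\xi^\gamma(-D)^{\beta-\gamma}$. The terms with
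$|\gamma|=d_j$ contribute $p_j(\cdot,\xi)\psi=\varphi$. Therefore
\begin{equation}\label{rec}
I_\nu(\varphi)=I_{\nu+1}(\psi)-\sum_{s=1}^{d_j}I_\nu(\psi_s),\qquad
\psi_s=\sum_{|\beta|\leq d_j}\ \sum_{\substack{\gamma\leq\beta\\|\gamma|=d_j-s}}
\binom{\beta}{\gamma}\xi^\gamma(-D)^{\beta-\gamma}(a_{j\beta}\psi).
\end{equation}
In $\psi_s$ we have $|\beta-\gamma|\leq s$, so \eqref{deriv} and \eqref{mult} give
$\|\psi_s\|_{k-s}\leq C_1|\xi|^{d_j-s}\lambda^s\|\psi\|_k$. By \eqref{div},
$\|\psi\|_k\leq2c^{-1}|\xi|^{-d_j}\|\varphi\|_k$. With $C_2=2C_1/c$ it follows that
\[
\lambda^{d_j}\|\psi\|_{k-d_j}\leq C_2\theta^{d_j}\|\varphi\|_k,\qquad
\|\psi_s\|_{k-s}\leq C_2\theta^s\|\varphi\|_k .
\]
Apply the induction hypothesis to $I_{\nu+1}(\psi)$ with $k-d_j$ in place of $k$, and
to $I_\nu(\psi_s)$ with $k-s$ in place of $k$. In neither case does $k+\nu d_j$
increase. Each of the $d_j+1$ terms on the right of \eqref{rec} is then at most
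\[
C_2A^{k-1}\theta^{k-d}\lambda^{\nu d_j}\|\varphi\|_k\,S(u)
\]
in modulus. Thus \eqref{claim} holds with $A=(d+1)C_2$.
\end{proof}

We can now bound derivatives and iterates in terms of each other.

\begin{Cor}\label{Both}
There is a constant $C$ such that for all $u\in\E(\Omega)$,
\begin{align}
\sup_{B'}|D^\alpha u|&\leq(C\lambda)^NS(u)&&\text{if }|\alpha|+r=N,\label{hard}\\
\sup_B|P^\tau u|&\leq(C\lambda)^N\|u\|_N&&\text{if }d_\tau=N.\label{easy}
\end{align}
\end{Cor}

\begin{proof}
Fix $0\leq\rho\in\D(B(0,R/4))$ with integral $1$. Let $\chi$ be the convolution of
the indicator function of $B(x_0,3R/4)$ with $N$ copies of $N^n\rho(N\,\cdot)$. Then
$\chi\in\D(B)$, $0\leq\chi\leq1$, and $\chi=1$ on $B'$. Placing each derivative on a
different copy gives $|D^\gamma\chi|\leq(C_3N)^{|\gamma|}$ for $|\gamma|\leq N$.
Since $\lambda\geq N$, we get $\|\chi\|_N\leq C_3^N$.

Let $|\alpha|+r=N$, so that $N-d=|\alpha|+n+1$. Use Proposition \ref{Fund} for
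$|\xi|\geq\lambda$ and the trivial bound $|\widehat{\chi u}|\leq S(u)$ for
$|\xi|<\lambda$. This yields
\[
|\xi|^{|\alpha|}\,|\widehat{\chi u}(\xi)|
\leq(AC_3)^NS(u)\,\lambda^{|\alpha|}\min\{1,\lambda/|\xi|\}^{n+1}.
\]
The last factor has integral at most $C_4\lambda^n$ over $\R^n$, and
$\lambda^{|\alpha|+n}\leq\lambda^N$. Fourier inversion now gives \eqref{hard}.

By \eqref{deriv} and \eqref{mult}, $\|P_jf\|_{k-d_j}\leq C_5\lambda^{d_j}\|f\|_k$ for
all $j$ and $d_j\leq k\leq N$. Applying this to each of the at most $N$ factors of
$P^\tau$ gives \eqref{easy}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecProof}

Fix $x_0\in\Omega$, take $B$, $B'$, $r$, $\eps$ and $C$ from Section
\ref{SecEstimate}, and put $L=2eC/\eps$. None of these depends on a weight sequence
or on $h$.

\begin{Prop}\label{Types}
Let $\bM$ satisfy \eqref{root}, let the coefficients of $\sP$ be functions of type
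$(\bM,h)$ on $B$, and let $u\in\E(\Omega)$.
\begin{enumerate}
\item If $u$ is a function of type $(\bM,h)$ on $B$, then it is a vector of type
$(\bM,Lh)$ on $B$.
\item If $u$ is a vector of type $(\bM,h)$ on $B$, and $M_{k+r}\leq q^{k+1}M'_k$ for
all $k$, then $u$ is a function of type $(\bM',qLh)$ on $B'$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\lambda=\lambda_N$ be as in Lemma \ref{Scale}, so that
$(C\lambda)^N\leq(Lh)^NM_N$. That lemma, applied to
$X_k=\max_{j,\beta}\max_{|\gamma|=k}\sup_B|D^\gamma a_{j\beta}|$, shows that
$(N,\lambda)$ is admissible for all large $N$.

(1) The lemma, applied to $X_k=\max_{|\alpha|=k}\sup_B|D^\alpha u|$, gives
$\|u\|_N\leq1+\sup_B|u|$ for large $N$. The assertion follows from \eqref{easy},
since $B$ has finite volume.

(2) For each $j$ put $X_k=\|P_j^\nu u\|_{L^1(B)}$ if $k=\nu d_j$, and $X_k=0$ if $d_j$
does not divide $k$. By the Cauchy--Schwarz inequality, $X_k=O(h^kM_k)$. So the lemma
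gives $S(u)\leq1+\|u\|_{L^1(B)}$ for large $N$. Now \eqref{hard}, with
$N=|\alpha|+r$, yields
\[
\sup_{B'}|D^\alpha u|=O\bigl((Lh)^{|\alpha|}M_{|\alpha|+r}\bigr)
=O\bigl((qLh)^{|\alpha|}M'_{|\alpha|}\bigr).\qedhere
\]
\end{proof}

Since $x_0$ is arbitrary, it remains to verify the defining conditions of the classes
on $B$ or $B'$.

\subsection{The Roumieu case}
Let $u$ belong to $\E^{\{\fM\}}(\Omega)$ or to $\E^{\{\fM\}}(\Omega;\sP)$. Choose one
pair $(\bM,h)$, with $\bM\in\fM$, that serves on $B$ for $u$ and for all the
coefficients. In the first case, Proposition \ref{Types}(1) shows that
$u\in\E^{\{\fM\}}(\Omega;\sP)$. In the second, take $\bM'$ and $q$ from \eqref{Rreg}.
Proposition \ref{Types}(2) then shows that $u\in\E^{\{\fM\}}(\Omega)$.

\subsection{The Beurling case}
Here the coefficients are of every type $(\bM,h)$, $\bM\in\fM$, on $B$. Let
$\bM'\in\fM$ and $h'>0$ be given. If $u\in\E^{(\fM)}(\Omega)$, apply Proposition
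\ref{Types}(1) to the pair $(\bM',h'/L)$. It shows that $u$ is a vector of type
$(\bM',h')$ on $B$. If $u\in\E^{(\fM)}(\Omega;\sP)$, take $\bM$ and $q$ from
\eqref{Breg} and apply Proposition \ref{Types}(2) with $h=h'/(qL)$. It shows that $u$
is a function of type $(\bM',h')$ on $B'$. This completes the proof of Theorem
\ref{Main}.\qed

\section{Remarks}\label{SecRemarks}

\subsection{Weaker hypotheses on the vector}
The proof of Proposition \ref{Types}(2) uses only the pure powers $P_j^\nu u$. Under
the hypotheses of Theorem \ref{Main} we therefore have
\[
\bigcap_{j=1}^\ell\E^{[\fM]}(\Omega;\{P_j\})=\E^{[\fM]}(\Omega),
\]
where $[\fM]$ stands for $\{\fM\}$ or $(\fM)$. Nor does $u$ have to be assumed smooth.
It is enough that the distributions $P_j^\nu u$, $\nu\geq0$, are locally integrable and
satisfy the bounds in $L^1$. Indeed, \eqref{rec} then holds by the definition of
distributional derivatives, and the bound for $\widehat{\chi u}$ in the proof of
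Corollary \ref{Both} shows that $u\in C^{N-r}(B')$ for all large $N$.

\subsection{Final Remarks}
Logarithmic convexity was never used. The monotonicity in \eqref{root} may be weakened
to $m_k^{1/k}\leq Hm_N^{1/N}$ for $1\leq k\leq N$, with $H$ depending on $\bM$. One
multiplies $\lambda_N$ and $L$ by $H$, which is harmless because $h$ is chosen after
$\bM$ in the Beurling case. This covers the almost increasing sequences of
\cite[Section 5.3]{F}. The classical analytic theorem also follows: if $M_k=k!$, then
$\lambda_N=HN$ with $H$ large enough can replace the choice made in Lemma \ref{Scale}.
The method is an interior one, and we make no claim about the version up to the
boundary that is sketched in \cite[Section 5.2]{F}.

\end{document}
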